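\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\jk}{\langle k\rangle}

\begin{document}
\title[The $\tau$-function without decay]{The Hirota $\tau$-function and the sharp strip of meromorphy for the KdV equation with a step-like initial profile decaying on neither half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the KdV equation with a real locally integrable initial profile $V_0$ whose Schr\"odinger operator is bounded below. Nothing more is required at $-\infty$. On the right half line we assume that $V_0=A+B$, where $A$ is any bounded holomorphic function in the strip $|\Im x|<\sigma$ and $e^{\delta\sqrt x}B$ is integrable. We prove the Hirota $\tau$-function representation
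\[
V(x,t)=-2\partial_x^2\log\det(I+\K_{x,t})
\]
with a trace class operator $\K_{x,t}$, built from the two Titchmarsh--Weyl $m$-functions and an energy dependent truncation of $V_0$. The determinant has no real zeros, the solution depends continuously on the data, and $V(\cdot,t)$ is meromorphic in the strip
\[
|\Im x|<\min\{\sigma,\delta\sqrt{3t}\}.
\]
This width is optimal for all $\sigma$, $\delta$ and $t$. The theorem removes the decay assumption from analytic smoothing results of Tarama and Rybkin, and it widens the known strip even when $A=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For rapidly decaying data, the inverse scattering transform (IST) solves the Cauchy problem for the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_tV-6V\partial_xV+\partial_x^3V=0,\qquad V(x,0)=V_0(x)
\end{equation}
in closed form:
\begin{equation}\label{dyson}
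V(x,t)=-2\partial_x^2\log\det(I+\mathbb M_{x,t}).
\end{equation}
Here $\mathbb M_{x,t}$ is the Marchenko operator, a Hankel operator formed from the scattering data of $-\partial_x^2+V_0$. The determinant is the Hirota $\tau$-function.

Short waves travel to the left, so the regularity of $V$ for $t>0$ is governed by the right tail of $V_0$. Tarama \cite{Ta} showed that decay like $e^{-\delta\sqrt x}$ at $+\infty$ makes a short range solution real analytic. Rybkin \cite{R11} extended this to step-like profiles. He obtained \eqref{dyson}, well-posedness and real analyticity when $-\partial_x^2+V_0$ is bounded below and has some absolutely continuous spectrum of multiplicity two, and $V_0$ lies in $L^2(\R_-,e^{-\delta_-|x|}dx)$ and $L^2(\R_+,e^{\delta_+\sqrt x}dx)$. In \cite{R13} he assumed only semiboundedness and $\int_x^\infty|V_0|=O(e^{-\delta\sqrt x})$, and proved that $V(\cdot,t)$ is meromorphic in the strip
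\begin{equation}\label{old}
|\Im x|<\tfrac{9\sqrt2}{8}\,\delta\sqrt t .
\end{equation}
Grudsky and Rybkin \cite{GR15,GR20} developed the Hankel operator approach further and reached polynomial decay at $+\infty$, where analyticity is lost. Recent versions of the IST treat summable and square integrable data \cite{R26,L2}. All these works need decay at $+\infty$. Step-like data with finite-gap asymptotics are treated in \cite{EGT}.

A second line of work dispenses with decay but asks for smoothness on the whole line. Kotani \cite{Ko} constructed the KdV flow from the $m$-functions by extending the Segal--Wilson theory \cite{SW}, and Kong, Kotani and Zhang \cite{KKZ} have removed his lower bound on the spectrum. Wang \cite{Wa} proved global well-posedness for bounded data with sufficiently many bounded derivatives. Bounded solutions are unique by Chapouto, Killip and Vi\c san \cite{CKV}. These theorems concern real $x$ and do not assert any gain of regularity.

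In the last section of \cite{R11} it is conjectured that a $\tau$-representation survives without decay at $+\infty$, and it is asked whether the solutions found there are meromorphic in the whole plane. The present paper addresses both points. We allow the right tail to be an arbitrary bounded analytic function plus a rough term decaying like $e^{-\delta\sqrt x}$. The analytic part need not be small, periodic or almost periodic. For such data we obtain a trace class determinant formula, well-posedness, and meromorphy in $|\Im x|<\min\{\sigma,\delta\sqrt{3t}\}$. We then show that no wider strip is possible. In particular the constant $9\sqrt2/8\approx1.59$ in \eqref{old} is replaced by the optimal $\sqrt3\approx1.73$.

The difficulty is that the right half line has no Jost solution. We create one by cutting $V_0$ off near the point $12t_0\lambda^2$, from which a wave with spectral parameter $\lambda$ reaches the origin at time $t_0$. The cutoff is entire in $\lambda$, so the resulting Jost solution is entire too. Comparing it with the two Weyl solutions produces two reflection coefficients, carried by disjoint contours, and these define the operator.

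Several ingredients are borrowed. Lifting the contour to handle an arbitrary left tail comes from \cite{R11}. Approximating the Weyl data by functions analytic near the real axis comes from \cite{Ko}. Cutoffs depending on $\Im\lambda$ appear in the pseudo-analytic continuations of \cite{Ta,R13}. Our invertibility proof is a vanishing lemma in the spirit of \cite{Zh}, and the initial condition is recovered from Kato's smoothing identity \cite{Ka} and the Miura map.

Section 2 fixes notation. Section 3 introduces the class of data and collects known facts. Section 4 contains a WKB lemma. The reflection coefficients are constructed in Section 5 and the operator is studied in Section 6. The main results, Theorems \ref{main} and \ref{sharp}, are in Section 7. Section 8 contains corollaries and open problems.

\section{Notation and preliminaries}

We put $S_\sigma=\{z:|\Im z|<\sigma\}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The relation $X\lesssim X'$ means $X\le CX'$, and $\asymp$ means both inequalities. The letter $C$ may change from line to line.

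The spectral parameter is always written
\[
\lambda=k+i\kappa,\qquad E=\lambda^2 .
\]
We set $\check f(\lambda)=f(-\lambda)$ and call $f$ \emph{symmetric} if $f(-\bar\lambda)=\overline{f(\lambda)}$. The function
\[
\xi(\lambda)=\xi_{x,t}(\lambda)=e^{i(\lambda x+4\lambda^3t)}
\]
satisfies, for real $t$,
\begin{equation}\label{xi}
|\xi|^2=\exp\{-2\Im(\lambda x)-24tk^2\kappa+8t\kappa^3\}.
\end{equation}
Graphs over the real axis are oriented from left to right.

The \emph{Cauchy data} of a function $\psi$ are the column $(\psi(0),\psi'(0))^T$. For columns, $W(u,v)=u_1v_2-u_2v_1$, and for functions $W(\psi,\phi)=\psi\phi'-\psi'\phi$.

The trace class is $\mathfrak S_1$. The map $K\mapsto\det(I+K)$ is holomorphic on $\mathfrak S_1$ and vanishes exactly when $-1$ is an eigenvalue of $K$ \cite{Si}. An integral operator on $L^2(\R)$ whose kernel is a Schwartz function belongs to $\mathfrak S_1$.

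\section{The Schr\"odinger operator and the KdV equation}

\subsection{Initial profiles}

\begin{condition}\label{H}
The function $V_0\in L^1_{\rm loc}(\R)$ is real, and there are positive constants $h_0,\sigma,\delta,M_0$ such that
\begin{enumerate}
\item $-\partial_x^2+V_0\ge-h_0^2$ as a quadratic form on $C_0^\infty(\R)$;
\item $V_0=A+B$, where $A$ is holomorphic in $S_\sigma$, real on $\R$, and
\[
\sup_{S_\sigma}|A|+\int_0^\infty e^{\delta\sqrt x}|B(x)|\,dx\le M_0 .
\]
\end{enumerate}
We say that $V_{0,n}\to V_0$ \emph{boundedly} if all these functions satisfy (1) and (2) with common constants and $V_{0,n}\to V_0$ in $L^1_{\rm loc}$.
\end{condition}

\begin{remark}\label{half}
Condition (2) concerns only the germ of $V_0$ at $+\infty$. Suppose $A_0$ is bounded and holomorphic in a half strip $\{\Re z>x_0,\ |\Im z|<\sigma_1\}$, $\sigma_1>\sigma$, and real for real $z$. Let $A(z)$ be the integral of $(2\pi i)^{-1}A_0(\zeta)e^{-(\zeta-z)^2}(\zeta-z)^{-1}$ over the two horizontal sides of a slightly smaller, positively oriented half strip. Then $A$ is bounded and holomorphic in $S_\sigma$ and real on $\R$. For large $x$, Cauchy's formula expresses $A_0(x)-A(x)$ as the integral over the vertical side, which is $O(e^{-x})$.
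\end{remark}

\begin{lemma}\label{approx}
Under Hypothesis \ref{H} there are real Schwartz functions $V_{0,n}=A_n+B_n$, with $A_n(z)=A(z)e^{-z^2/n^2}$ and $B_n\in C_0^\infty$, converging boundedly to $V_0$. They have the same $\sigma,\delta$, and their other two constants depend only on $h_0,\sigma,M_0$. If $B\in L^2(x_0,\infty)$ for every $x_0$, then $B_n\to B$ in these spaces as well.
\end{lemma}

\begin{proof}
We have $-\partial_x^2+B\ge-h_1^2$ with $h_1^2=h_0^2+M_0$. Let $\chi\in C_0^\infty$, $0\le\chi\le1$. Testing this inequality on $\chi f$ gives
\[
\int|f'|^2+\chi^2B|f|^2\ \ge\ \int(1-\chi^2)|f'|^2+(\chi\chi''-h_1^2)|f|^2 .
\]
Take $\chi=1$ near $0$. The potentials $\chi(x/n)^2B$ are then uniformly semibounded. A mollification is an average of translates, so it preserves the lower bound. Let $B_n$ be a sufficiently fine mollification of $\chi(x/n)^2B$. Finally $|A_n|\le e^{\sigma^2}M_0$ in $S_\sigma$, and $A_n$ is Schwartz by Cauchy's estimates.
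\end{proof}

\subsection{The $m$-functions}

A semibounded potential is in the limit point case at both ends \cite{CG}. The following facts are standard \cite{CL,Te}. The Weyl solutions at $\pm\infty$ have Cauchy data
\[
u_\pm(\lambda)=(1,\pm m_\pm(\lambda^2))^T,\qquad \kappa>0,\ \lambda\notin(0,ih_0].
\]
The functions $m_\pm$ and $G=-(m_++m_-)^{-1}=1/W(u_+,u_-)$ are Herglotz and holomorphic off $[-h_0^2,\infty)$. Hence
\begin{equation}\label{herg}
|m_\pm(E)|+|G(E)|\lesssim\frac{\langle E\rangle^2}{\operatorname{dist}(E,[-h_0^2,\infty))}.
\end{equation}
Under bounded convergence they converge locally uniformly off $[-h_0^2,\infty)$, and \eqref{herg} holds uniformly.

On $\R_+$ the integrals of $|V_0|$ over unit intervals are at most $M_0$. So the bound \eqref{herg} for $m_+$ depends only on $h_0$ and $M_0$, and $m_+(E)\le0$ for all $E$ below a threshold depending only on $M_0$.

The Weyl matrix $\mathcal M=\frac12G\,(u_+u_-^T+u_-u_+^T)$ has the representation
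\begin{equation}\label{weyl}
\mathcal M(E)=\mathcal M_0+\int\Big(\frac1{E'-E}-\frac{E'}{1+E'^2}\Big)d\varrho(E').
\end{equation}
Here $\mathcal M_0$ is constant, $\varrho$ is a non-negative real matrix measure on $[-h_0^2,\infty)$, and $\int(1+E'^2)^{-1}d\varrho$ converges.

\subsection{The classical IST}

For real Schwartz data, \eqref{kdv} has a unique Schwartz solution for all real $t$, and the spectrum of $-\partial_x^2+V(\cdot,t)$ is independent of $t$. We use the following facts from \cite{DT,Ma}. The Jost solutions $\psi_\pm(x,t,\lambda)\sim\xi^{\pm1}$, $x\to\pm\infty$, solve the Lax pair
\begin{equation}\label{lax}
-\psi_{xx}+V\psi=\lambda^2\psi,\qquad \psi_t=(2V+4\lambda^2)\psi_x-V_x\psi .
\end{equation}
They satisfy $W(\psi_+,\psi_-)=-2i\lambda/T$, where $T$ is the transmission coefficient. As $\lambda\to\infty$ in $\kappa\ge0$,
\begin{equation}\label{jost}
T\to1,\qquad\psi_-\xi\to1,\qquad \psi_+\xi^{-1}=1+\frac i{2\lambda}\int_x^\infty V+O(\lambda^{-2}).
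\end{equation}
The right reflection coefficient at time $t$ is its initial value times $e^{8i\lambda^3t}$.

Suppose a Schwartz potential $q$ has no bound states and has right reflection coefficient $R_q$. Put $M(y)=\frac1{2\pi}\int R_q(\lambda)e^{i\lambda y}d\lambda$. Then $q(x)=-2\partial_xK(x,0)$, where $K$ is the unique solution of the Marchenko equation
\begin{equation}\label{march}
K(x,y)+M(2x+y)+\int_0^\infty M(2x+y+y')K(x,y')\,dy'=0,\qquad y\ge0 .
\end{equation}

\subsection{Well-posedness}

\begin{definition}\label{nat}
A smooth solution $V$ of the KdV equation on $\R\times(0,\infty)$ is the \emph{natural solution} of \eqref{kdv} if the following holds. Whenever Schwartz functions $V_{0,n}$ converge boundedly to $V_0$, the corresponding Schwartz solutions converge to $V$ locally uniformly on $\R\times(0,\infty)$.
\end{definition}

By Lemma \ref{approx} there is at most one natural solution. The notion is that of \cite{R11}, with a uniformity requirement added. Some such requirement is needed. The solitons $-2n^2\operatorname{sech}^2\big(n(x+4n^2-4n^2t)\big)$ tend to zero in $L^2_{\rm loc}$ at $t=0$, yet they equal $-2n^2$ at $(x,t)=(0,1)$.

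\section{WKB solutions with exponentially small error}

The next lemma uses the usual device of integrating along complex paths (cf.\ \cite{Ol}). We give the proof because we need the exact exponent and local dependence on the potential. For real $y$ let $D(y)=\{z\in S_\sigma:|\Re z-y|<\sigma\}$.

\begin{lemma}\label{wkb}
Let $0<s<\sigma$ and $N>0$. There are $\Lambda$ and $C$ with the following property. Let $q$ be holomorphic in $S_\sigma$ with $|q|\le N$, and put $N(y)=\sup_{D(y)}|q|$. For $k\ge\Lambda$ and $0\le\kappa\le1$ there is a smooth function $d$ on $\R$ such that:
\begin{enumerate}
\item[(a)] $\big|d-i\lambda-q/(2i\lambda)\big|\le CN(y)k^{-3}$ and $|d'|\le CN(y)k^{-1}$.
\item[(b)] The functions $\phi_\pm(y)=(i\lambda/d(y))^{1/2}\exp(\pm\int_0^yd)$ satisfy $W(\phi_+,\phi_-)=-2i\lambda$ and
\[
-\phi_\pm''+(q-\varepsilon)\phi_\pm=\lambda^2\phi_\pm,\qquad|\varepsilon(y)|\le CN(y)e^{-2sk}.
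\]
\item[(c)] If $\tilde d$ corresponds to another such $\tilde q$, then $|d-\tilde d|+|d'-\tilde d'|\le C\sup_{D(y)}|q-\tilde q|$ at the point $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a real $y$ and let $|z-y|<\sigma-s$. On the vertical segment from $z\pm is$ to $z$ consider
\[
\rho(\zeta)=\int_{z\pm is}^{\zeta}e^{\mp2i\lambda(\zeta-\zeta')}\big(q(\zeta')-\rho(\zeta')^2\big)\,d\zeta' .
\]
This is the equation $\rho'\pm2i\lambda\rho+\rho^2=q$ with $\rho(z\pm is)=0$. The exponential has modulus $e^{-2k|\zeta-\zeta'|}$. So for large $k$ the right side is a contraction on the ball $|\rho|\le N(y)/k$.

Let $\rho_\pm(z)$ be the value of the solution at $\zeta=z$. It is holomorphic in $z$ and does not depend on $y$. Differentiating in $z$, which also moves the initial point, we find
\begin{equation}\label{ric}
\rho_\pm'\pm2i\lambda\rho_\pm+\rho_\pm^2=q+\epsilon_\pm,\qquad
\epsilon_\pm(z)=-q(z\pm is)\exp\Big(-2\int_{z\pm is}^z(\pm i\lambda+\rho)\Big).
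\end{equation}
Thus $|\epsilon_\pm|\lesssim N(y)e^{-2sk}$. By Cauchy's estimates on smaller discs, each bound on these functions also holds for their derivatives.

Put $d=i\lambda+\frac12(\rho_+-\rho_-)$. From \eqref{ric}, $\rho_\pm=\pm q/(2i\lambda)+O(N(y)k^{-2})$. Hence $\rho_++\rho_-$ and its derivative are $O(N(y)k^{-2})$. Adding the two equations \eqref{ric} now gives (a).

Subtracting them gives
\[
\frac{\phi_\pm'}{\phi_\pm}=\pm d-\frac{d'}{2d}=\pm i\lambda+\rho_\pm-\frac{\epsilon_+-\epsilon_-}{4d}.
\]
By the first equality, $\phi_\pm''/\phi_\pm$ is the same for both signs. By the second equality and \eqref{ric}, it equals $q-\lambda^2+O(N(y)e^{-2sk})$. This proves (b).

Finally, choose $\Lambda$ for $3N$ in place of $N$. Then $d(y)-i\lambda$ and $d'(y)$ are bounded holomorphic functions of $q$ on the ball of radius $3N$ in $H^\infty(D(y))$. They are therefore Lipschitz on the ball of radius $N$, which is (c).
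\end{proof}

\section{The reflection coefficients}

In this section and the next, $V_0$ satisfies Hypothesis \ref{H}, and we fix
\[
t_0>0,\qquad0<s<\min\{\sigma,\delta\sqrt{3t_0}\}.
\]
Choose $h>2h_0$, depending only on $h_0,M_0,t_0,s$, so that $h\ge s/(24t_0)$ and $m_+(E)\le0$ for $E\le-h^2/4$. Define four nested curves:
\[
\Gamma_0:\ \kappa=\frac{h}{2\jk^{3/2}},\qquad\Gamma_1:\ \kappa=\frac h{\jk^{3/2}},\qquad\Gamma_2:\ \kappa=\frac{2h}{\jk},\qquad\Gamma_3:\ \kappa=\frac{3h}{\jk}.
\]
Let $\mathcal B$ be the closed band between $\Gamma_0$ and $\Gamma_3$, and let $\mathcal L=\{|\kappa|\le3h/\jk\}$. On $\mathcal L$ we have $|\Im\lambda^2|\le6h$. On and above $\Gamma_0$, the functions $u_\pm$ and $G$ are polynomially bounded by \eqref{herg}.

\subsection{An energy dependent truncation}

With a parameter $Y\ge0$ to be chosen, set
\[
\Theta(y,\lambda)=\theta(y-12t_0\lambda^2+Y),\qquad\theta(\zeta)=\frac1{\sqrt\pi}\int_\zeta^{+\infty}e^{-v^2}dv .
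\]
In any horizontal strip,
\begin{equation}\label{theta}
|\theta(\zeta)-\chi_{\{\Re\zeta<0\}}|\lesssim e^{-(\Re\zeta)^2}.
\end{equation}
On $\R_+$ the potential $\Theta V_0$ is integrable against every exponential weight. So the equation
\begin{equation}\label{trunc}
-f''+\Theta(y,\lambda)V_0(y)f=\lambda^2f,\qquad y\ge0,
\end{equation}
has a unique solution $f(y,\lambda)$ for which $f-e^{i\lambda y}$ decays faster than any exponential. It is given by the usual Volterra series and is entire and symmetric in $\lambda$. Let $u_0(\lambda)$ be its Cauchy data.

Since $\Theta$ is even in $\lambda$, both $f_\pm=f(\cdot,\pm\lambda)$ solve \eqref{trunc}. Hence $W(u_0,\check u_0)=-2i\lambda$, and
\begin{equation}\label{ab}
u_+=a\,u_0+b\,\check u_0,\qquad a=\frac{W(u_+,\check u_0)}{-2i\lambda},\quad b=\frac{W(u_0,u_+)}{-2i\lambda}.
\end{equation}
The leading phase of $a$ will be the odd, symmetric, entire function
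\[
\omega_0(\lambda)=\frac{1-e^{-\lambda^2}}{2i\lambda}\int_0^\infty\Theta(y,\lambda)V_0(y)\,dy .
\]

\begin{proposition}\label{est}
One can choose $Y$ so that the following holds. On $\mathcal L$ we have $|\Re\omega_0|\lesssim1$ and $|u_0|\le e^{C\jk}$. On $\mathcal B$ we have $a=e^{\omega_0+\varphi}$ with $\varphi$ holomorphic and symmetric, and
\begin{equation}\label{three}
|\varphi|\lesssim\jk^{-1},\qquad|b|\lesssim\jk^Ce^{-2s|k|},\qquad|\check u_0|\lesssim\jk^C\big(1+e^{24t_0k^2\kappa-2s|k|}\big).
\end{equation}
The number $Y$ and the constants depend only on $h_0,\sigma,\delta,M_0,t_0,s$.
\end{proposition}

\begin{proof}
By symmetry we may take $k\ge0$ and $0\le\kappa\le3h/\jk$. In Steps 1--3, $k$ is large, and \emph{the threshold and all constants are independent of $Y$}. Put
\[
y_*=12t_0\Re\lambda^2-Y,\qquad y_1=\max\{0,y_*-k\},\qquad\eta=\int_{y_1}^\infty|B|+k^2e^{-2sk}\lesssim1 .
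\]
Let $\chi(y)=1$ for $y\le y_*$ and $\chi(y)=e^{-(y-y_*)^2/2}$ for $y>y_*$. Write $\|F\|(y)=|F(y)|+|F'(y)|/k$, so that $|W(F_1,F_2)|\le k\|F_1\|\,\|F_2\|$.

\emph{Step 1: the solutions $f_\pm$.} Apply Lemma \ref{wkb} to $q=\Theta(\cdot,\lambda)A$. By \eqref{theta}, $N(y)\lesssim\chi(y)$ and $\int_0^\infty|\Im q|\lesssim1$. Also $\int_0^\infty\chi\lesssim k^2$ and $|\Re(1/2i\lambda)|\lesssim k^{-3}$. Part (a) of the lemma therefore gives
\[
\int_0^\infty|\Re(d-i\lambda)|\lesssim k^{-1},\qquad\Omega:=\int_0^\infty(d-i\lambda)=\omega_0+O(k^{-1}).
\]
In particular $\|\phi_\pm\|\asymp|\phi_\pm|\asymp e^{\mp\kappa y}$, and $\Re\Omega$ and $\Re\omega_0$ are $O(1/k)$.

Let $P=\Theta B+\varepsilon$. Then $|P|\lesssim\chi\,(|B|+e^{-2sk})$ and $\int_0^\infty|P|\lesssim1$. The functions $e^{\mp\Omega}\phi_\pm$ differ from $e^{\pm i\lambda y}$ by superexponentially decaying terms. Hence
\[
f_\pm(y)=e^{\mp\Omega}\phi_\pm(y)+\int_y^\infty\frac{\phi_+(y')\phi_-(y)-\phi_-(y')\phi_+(y)}{2i\lambda}\,P(y')f_\pm(y')\,dy' .
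\]
In the equation for $f_\pm/\phi_\pm$ the kernel is at most $Ck^{-1}e^{2\kappa(y'-y)}|P(y')|$. The exponentials telescope under iteration, so the $n$th iterate is at most a constant times
\[
(C/k)^nJ(y)\frac{\|P\|_{L^1}^{n-1}}{(n-1)!},\qquad\text{where }J(y)=\int_y^\infty e^{2\kappa(y'-y)}|P(y')|\,dy' .
\]
Summing the series and differentiating the integral equation, we obtain
\begin{equation}\label{fpm}
\|f_\pm-e^{\mp\Omega}\phi_\pm\|(y)\lesssim k^{-1}e^{\mp\kappa y}J(y).
\end{equation}
Since $\kappa k\le3h$, we have $J(y_1)\lesssim\eta$ and $J(y)\le J(0)\le e^{Ck}$. Thus $\|f_\pm\|\le e^{Ck}$ on $[0,y_1]$. This proves the assertions on $\mathcal L$ for large $k$.

\emph{Step 2: the Weyl solution.} From now on $\lambda\in\mathcal B$. Apply Lemma \ref{wkb} to $q=A$, and mark the resulting objects with a tilde. Since $A$ is real on $\R$ and $\kappa\gtrsim k^{-3/2}$,
\[
\Re\tilde d=-\kappa+O(k^{-3})\le-\kappa/2 .
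\]
Let $\tilde P=B+\tilde\varepsilon$. The equation
\[
r(y)=\int_y^\infty\exp\Big(2\int_y^{y'}\tilde d\Big)\frac{\tilde P(y')}{2\tilde d(y')}\big(1+r(y')\big)^2dy'
\]
is a contraction on the unit ball of $L^\infty(\R_+)$. Its solution satisfies
\[
|r(y)|\lesssim k^{-1}\Big(\int_y^\infty|B|+k^{3/2}e^{-2sk}\Big).
\]
Define $\alpha$ and $\beta$ by
\[
\frac{\alpha'}{\alpha}=\frac{\tilde P(1+r)}{2\tilde d},\qquad\alpha(0)\tilde\phi_+(0)(1+r(0))=1,\qquad\beta=\alpha r\,\frac{\tilde\phi_+}{\tilde\phi_-},
\]
and put $\psi=\alpha\tilde\phi_++\beta\tilde\phi_-$. Then $\alpha'=\tilde P\psi\tilde\phi_-/(2i\lambda)$ and $\beta'=-\tilde P\psi\tilde\phi_+/(2i\lambda)$. These are the equations of variation of constants. So $\psi'=\alpha\tilde\phi_+'+\beta\tilde\phi_-'$ and $-\psi''+V_0\psi=\lambda^2\psi$.

We have $|\alpha(y)|\lesssim\exp(Ce^{-2sk}y)$ and $|\tilde\phi_+|\lesssim e^{-\kappa y/2}$, so $\psi\in L^2(\R_+)$. Since $\psi(0)=1$, its Cauchy data are $u_+$. On $[0,y_1]$ we have $|\tilde\phi_+|\asymp e^{-\kappa y}$, because $y_1\lesssim k^2$. On the same interval $\alpha=1+O(1/k)$, and
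\begin{equation}\label{psi}
\|\psi-\alpha(y_1)\tilde\phi_+\|(y_1)\lesssim k^{-1}\eta\,e^{-\kappa y_1}.
\end{equation}

\emph{Step 3: matching at $y_1$.} Suppose $y_1>0$. For $y\le y_1$, \eqref{theta} gives $|1-\Theta|\lesssim e^{-k^2/2}$ on $D(y)$. By Lemma \ref{wkb}(c), $\|\phi_+-\tilde\phi_+\|(y_1)\lesssim e^{-k^2/4}$. Moreover
\[
\partial_yW(f_\pm,\psi)=(1-\Theta)V_0f_\pm\psi ,
\]
so these Wronskians change by $O(e^{-k^2/4})$ between $0$ and $y_1$. Both errors are negligible, since $e^{\kappa y_1}\le e^{Ck}$. Evaluating the Wronskians in \eqref{ab} at $y_1$ by \eqref{fpm} and \eqref{psi}, we get
\begin{equation}\label{match}
ae^{-\omega_0}=1+O(k^{-1}),\qquad|b|\lesssim\eta .
\end{equation}
If $y_1=0$, then $\|\phi_+-\tilde\phi_+\|(0)\lesssim k^{-2}$ by Lemma \ref{wkb}(a), and the first relation in \eqref{match} follows in the same way.

\emph{Step 4: the choice of $Y$.} Fix $\Lambda$ so that $|ae^{-\omega_0}-1|<1/2$ for $k\ge\Lambda$ and all $Y$. On the compact set $\mathcal B\cap\{0\le k\le\Lambda\}$, as $Y\to\infty$, we have uniformly $u_0(\pm\lambda)\to(1,\pm i\lambda)^T$ and $\omega_0\to0$. Thus
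\[
ae^{-\omega_0}\to a_0=\frac{i\lambda+m_+(\lambda^2)}{2i\lambda}.
\]
If $a_0\le0$, then $m_+=-c\,i\lambda$ with $c\ge1$. For $k>0$ this contradicts $\Im m_+\ge0$, and for $k=0$ it contradicts the choice of $h$.

The functions $m_+$ allowed by Hypothesis \ref{H} form a normal family, and the same argument applies to their limits. So $a_0$ stays in a fixed compact subset of $\C\setminus(-\infty,0]$. We can therefore fix $Y$ so that $ae^{-\omega_0}$ stays in a compact subset of $\C\setminus(-\infty,0]$ on all of $\mathcal B$. Let $\varphi$ be its principal logarithm. The first bound in \eqref{three} follows from \eqref{match}.

\emph{Step 5: the exponential bounds.} Now $Y$ is fixed, and bounded $k$ only affect the constants. Put $\delta_1=s/\sqrt{3t_0}<\delta$. For large $k$, both $\delta_1\sqrt{y_1}$ and $\delta_1\sqrt{y_*}$ equal $2sk+O(1)$. Hence $\eta\lesssim k^2e^{-2sk}$, which gives the bound on $b$.

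The function $2\kappa y-\delta_1\sqrt y$ is convex, so on $[0,y_*]$ it is largest at an endpoint. It follows that
\[
e^{2\kappa y-\delta_1\sqrt y}\chi(y)\lesssim1+e^{2\kappa y_*-2sk},\qquad y\ge0 .
\]
Therefore $J(0)\lesssim k^2(1+e^{24t_0k^2\kappa-2sk})$, and \eqref{fpm} at $y=0$ gives the bound on $\check u_0$.
\end{proof}

\subsection{Normalization}

Inside $\mathcal B$, Cauchy's formula gives $\varphi=\varphi_0+\varphi_3$, where
\[
\varphi_0(\lambda)=\frac1{2\pi i}\int_{\Gamma_0}\frac{\varphi(\zeta)\,d\zeta}{\zeta-\lambda},\qquad\varphi_3(\lambda)=-\frac1{2\pi i}\int_{\Gamma_3}\frac{\varphi(\zeta)\,d\zeta}{\zeta-\lambda}.
\]
We use $\varphi_0$ above $\Gamma_0$ and $\varphi_3$ below $\Gamma_3$. The gaps between our curves are at least polynomial in $1/\jk$. So $\varphi_0$ is $O(\langle\lambda\rangle^{-1}\log(2+|\lambda|))$ on and above $\Gamma_1$, and so is $\varphi_3$ on and below $\Gamma_2$. Put
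\[
p=e^{\varphi_0+\check\varphi_3},\qquad\omega=\omega_0+\varphi_3-\check\varphi_3 .
\]
Then $a=pe^{\omega}$. The function $p$ is holomorphic above $\Gamma_0$ and tends to $1$ at infinity on and above $\Gamma_1$. The function $\omega$ is odd and holomorphic inside $\mathcal L$, with bounded real part between $-\Gamma_2$ and $\Gamma_2$. Define
\[
w_+=u_+/p,\qquad w_-=-2i\lambda Gp\,u_-,\qquad w_0=e^{\omega}u_0 .
\]
By \eqref{ab},
\begin{equation}\label{wr}
W(w_+,w_-)=W(w_+,\check w_0)=W(w_0,\check w_0)=-2i\lambda .
\end{equation}

\begin{definition}
The \emph{reflection coefficients} of $V_0$ are
\[
L=b\,e^{\omega}/p,\qquad R=p\,e^{-\omega}G\,W(u_-,\check u_0).
\]
\end{definition}

They are symmetric and holomorphic inside $\mathcal B$. By \eqref{ab} and \eqref{wr},
\begin{equation}\label{scat}
w_+=w_0+L\check w_0,\qquad w_-=\check w_0+Rw_+ .
\end{equation}
By \eqref{three} and \eqref{herg}, on $\Gamma_1\cup\Gamma_2$ we have
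\begin{equation}\label{LR}
|L|\lesssim\jk^Ce^{-2s|k|},\qquad|R|\lesssim\jk^C\big(1+e^{24t_0k^2\kappa-2s|k|}\big).
\end{equation}

Suppose $V_{0,n}\to V_0$ boundedly, and use the same $h$ and $Y$ for all $n$. Then $u_\pm$, $G$, $u_0$, $\omega_0$ and $\varphi$ converge locally uniformly, and by \eqref{three} so do $\varphi_0$ and $\varphi_3$. Hence $L$ and $R$ converge locally uniformly, and \eqref{LR} holds uniformly in $n$.

\section{An integral operator and its Fredholm determinant}

Let $\Sigma=\Gamma_2\cup(-\Gamma_1)$, and put
\[
g(\zeta)=R(\zeta)\ \text{ on }\Gamma_2,\qquad g(\zeta)=-L(-\zeta)\ \text{ on }-\Gamma_1 .
\]
The function $g$ does not depend on $x$ or $t$. Write $g=g_1g_2$ with $g_1=|g_2|=|g|^{1/2}$.

\begin{definition}\label{defK}
For $x\in S_s$ and $t\ge t_0$, the operator $\K_{x,t}$ acts on $L^2(\Sigma)$ by
\[
(\K_{x,t}f)(\lambda)=\frac i{2\pi}\int_\Sigma\frac{(g_1\xi)(\lambda)\,(g_2\xi)(\zeta)}{\lambda+\zeta}\,f(\zeta)\,d\zeta .
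\]
We set $\tau(x,t)=\det(I+\K_{x,t})$.
\end{definition}

\begin{example}
If $V_0=0$ on $\R_+$, then $a=1$, $L=0$ and $R=(i\lambda-m_-)/(i\lambda+m_-)$. This is the reflection coefficient of \cite{R11}. Since $i/(\lambda+\zeta)=\int_0^\infty e^{i(\lambda+\zeta)y}dy$ on $\Gamma_2\times\Gamma_2$, the function $\tau$ is then the determinant in \eqref{dyson}.
\end{example}

\begin{lemma}\label{trace}
The operator $\K_{x,t}$ is trace class, holomorphic in $x\in S_s$ and smooth in $t\ge t_0$. If $V_{0,n}\to V_0$ boundedly, then $\tau_n\to\tau$ with all derivatives, locally uniformly on $S_s\times[t_0,\infty)$.
\end{lemma}

\begin{proof}
Let $(x,t)$ range over a compact subset of $S_s\times[t_0,\infty)$. On $\Gamma_2$ we have $24t_0k^2\kappa\ge2s(|k|-1)$ by the choice of $h$. So \eqref{xi} and \eqref{LR} give
\[
|g\xi^2|\lesssim\jk^Ce^{2|k||\Im x|}\big(e^{-24t_0k^2\kappa}+e^{-2s|k|}\big)\lesssim\jk^Ce^{-2(s-|\Im x|)|k|}.
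\]
On $-\Gamma_1$ they give
\[
|g\xi^2|\lesssim\jk^C\exp\{-2(s-|\Im x|)|k|+24th|k|^{1/2}\}.
\]
Thus for some $\epsilon>0$,
\begin{equation}\label{decay}
|g\xi^2|\lesssim e^{-4\epsilon\jk}\quad\text{on }\Sigma .
\end{equation}

For $\lambda,\zeta\in\Sigma$ we have $|\lambda+\zeta|\gtrsim\langle\lambda\rangle^{-3/2}$. Parametrize the two curves by real parts. The kernel
\[
e^{-\epsilon\langle\Re\lambda\rangle-\epsilon\langle\Re\zeta\rangle}(\lambda+\zeta)^{-1}\,d\zeta/d\Re\zeta
\]
is then a Schwartz function on each of the four pieces of $\Sigma\times\Sigma$. It defines a fixed trace class operator $K_0$, and
\[
\K_{x,t}=\tfrac i{2\pi}D_1K_0D_2,
\]
where $D_j$ is multiplication by $g_j\xi e^{\epsilon\jk}$. By \eqref{decay} these multipliers decay exponentially. In the supremum norm they are holomorphic in $x$ and smooth in $t$. They also converge, with all derivatives in $x$ and $t$, when $g_n\to g$ locally uniformly under a common bound \eqref{decay}.
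\end{proof}

The next two lemmas use the vector function
\[
w(\lambda)=\begin{cases}w_+(\lambda)&\text{above }\Gamma_1,\\ w_0(\lambda)&\text{between }-\Gamma_2\text{ and }\Gamma_1,\\ w_-(-\lambda)&\text{below }-\Gamma_2.\end{cases}
\]
It is symmetric and holomorphic off $-\Sigma$. By \eqref{wr} and \eqref{scat}, $W(w,\check w)=-2i\lambda$ and
\begin{equation}\label{jump}
w(-\zeta+i0)-w(-\zeta-i0)=-g(\zeta)w(\zeta),\qquad\zeta\in\Sigma .
\end{equation}
We also write
\[
\mathcal C[F](\lambda)=\frac1{2\pi i}\int_\Sigma\frac{F(\zeta)}{\zeta+\lambda}\,d\zeta .
\]
The jump of $\mathcal C[F]$ at $-\zeta$, upper value minus lower value, is $-F(\zeta)$.

\begin{lemma}\label{invert}
For real $x$ and $t\ge t_0$, the operator $I+\K_{x,t}$ is boundedly invertible.
\end{lemma}

\begin{proof}
Let $(I+\K_{x,t})f=0$ and put $\mu=\mathcal C[g_2\xi f]$. Then $f=g_1\xi\mu$, so
\[
\mu=\mathcal C[g\xi^2\mu].
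\]
This equation is invariant under $\mu\mapsto\overline{\mu(-\bar\lambda)}$. It is therefore enough to show that every symmetric solution vanishes.

The density $g\xi^2\mu$ is holomorphic near $\Sigma$ and integrable against any polynomial. Hence $|\mu|\lesssim1/\operatorname{dist}(\lambda,-\Sigma)$ everywhere, and $|\mu(\pm\lambda)|\lesssim1/|\lambda|$ for $\lambda$ on and above $\Gamma_3$.

\emph{An entire function.} Define a row vector $v$ by the two equations
\[
v\,w(\pm\lambda)=(\xi\mu)(\pm\lambda).
\]
The function $\xi\mu$ satisfies the same jump relation \eqref{jump} as $w$, so $v$ has no jumps. By Cramer's rule $v$ is an odd function divided by $\lambda$. It is thus an entire function of $E$, and by symmetry it is real for real $E$.

For $|\kappa|\le4h/\jk$ and $|k|\ge1$, Cramer's rule and Proposition \ref{est} give $|v|\le e^{C\jk}/\operatorname{dist}(\lambda,\Sigma\cup-\Sigma)$. Average the subharmonic function $\log|v|$ over discs of radius $c/\jk$, with $c$ small. This yields
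\begin{equation}\label{vb}
|v|\le e^{C\jk}\quad\text{on }\mathcal L .
\end{equation}

\emph{Positivity.} Above $\Gamma_2$,
\[
v\mathcal Mv^T=G\,(vu_+)(vu_-)=\frac{\mu(\lambda)\mu(-\lambda)}{-2i\lambda}.
\]
The map $\lambda\mapsto\lambda^2$ takes $\Gamma_3$ to a curve that runs clockwise around $[-h_0^2,\infty)$ at positive distance from it. Integrate $e^{-\epsilon E}v\mathcal Mv^T$ over this curve and insert \eqref{weyl}. By \eqref{vb}, the theorems of Fubini and Cauchy apply and give
\[
2\pi\int e^{-\epsilon E'}v(E')\,d\varrho(E')\,v(E')^T=\int_{\Gamma_3}e^{-\epsilon\lambda^2}\mu(\lambda)\mu(-\lambda)\,d\lambda .
\]
As $\epsilon\to0$, the right side tends to $\int_{\Gamma_3}\mu\check\mu\,d\lambda$. This is zero, because $\mu\check\mu$ is holomorphic and $O(\lambda^{-2})$ above $\Gamma_3$. Since $\varrho\ge0$, we get $v\,d\varrho\,v^T=0$, and then $v\,d\varrho=0$ by the Cauchy--Schwarz inequality.

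For a bounded interval $\Delta$ it follows that
\[
v(E)\int_\Delta\frac{d\varrho(E')}{E'-E}=\int_\Delta\frac{v(E)-v(E')}{E'-E}\,d\varrho(E'),
\]
which is entire. So $v\mathcal M$ is entire. The matrices $Gu_+u_-^T$ and $\mathcal M$ differ by a constant. Hence the first component of $vGu_+u_-^T$, namely $F=G\,vu_+$, is an entire function of $E$.

\emph{Decay.} On and above $\Gamma_3$ we have $F=Gp\,\xi\mu$, so $|F|\lesssim\langle\lambda\rangle^C|\xi|$. Between $\R$ and $\Gamma_3$ we have $|F|\le e^{C\jk}/|\Im E|$ and $|\xi|\ge e^{-C\jk}$. Consequently, as $\rho\to\infty$,
\[
\int_0^\pi\log|F(\rho^2e^{2i\vartheta})|\,d\vartheta\le-4t\rho^3\int_0^\pi\sin3\vartheta\,d\vartheta+O(\rho)=-\tfrac83t\rho^3+O(\rho).
\]
By Jensen's formula $F\equiv0$. Thus $v_1+v_2m_+\equiv0$.

If $v\not\equiv0$, then $m_+$ is meromorphic in $\C$, and the semibounded Dirichlet operator on $\R_+$ has compact resolvent. This is impossible: disjoint translates of a fixed bump function span an infinite dimensional space on which its quadratic form is bounded. So $v=0$, and hence $\mu=0$.
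\end{proof}

\begin{lemma}\label{schw}
Suppose in addition that $V_0$ is Schwartz, and let $V$ be the Schwartz solution. Then for real $x$ and $t\ge t_0$,
\[
\partial_x\log\tau(x,t)=\frac12\int_x^\infty V(y,t)\,dy+\mathrm{const},
\]
where the constant is independent of $x$ and $t$.
\end{lemma}

\begin{proof}
Define the row vector $\Phi(E)$ as follows: $\Phi u$ is the value at $(x,t)$ of the solution of \eqref{lax} whose Cauchy data at $t=0$ are $u$. It solves linear differential equations with coefficients polynomial in $E$, so it is entire of finite order. Put $\mu=\xi^{-1}\Phi(\lambda^2)w(\lambda)$. By \eqref{jump}, the jump of $\mu$ at $-\zeta$ is $-(g\xi^2\mu)(\zeta)$.

On and above $\Gamma_1$,
\begin{equation}\label{outer}
\xi^{-1}\Phi w_+=\frac{\psi_+(x,t,\lambda)\,\xi^{-1}}{p\,\psi_+(0,0,\lambda)},\qquad\xi\,\Phi w_-=pT\,\psi_+(0,0,\lambda)\,\psi_-(x,t,\lambda)\,\xi .
\end{equation}
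Both expressions tend to $1$ at infinity by \eqref{jost}. So $\mu\to1$ above $\Gamma_1$ and below $-\Gamma_2$, uniformly up to these curves.

For $\lambda\in\Gamma_1$, \eqref{scat} gives
\[
\mu(-\lambda)=\xi\,\Phi w_--R\xi^2\cdot\xi^{-1}\Phi w_+ ,
\]
which is polynomially bounded by \eqref{xi} and \eqref{LR}. By \eqref{decay}, the jumps of $\mu$ therefore decay exponentially. So $\mu$ is bounded on the boundary of the middle region. That region lies in a horizontal strip and $\mu$ has finite order there. By the Phragm\'en--Lindel\"of principle, $\mu$ is bounded in it.

Apply Cauchy's formula to $\mu-1$ in large discs. The circles contribute nothing in the limit, and
\[
\mu=1+\mathcal C[g\xi^2\mu].
\]
On $\Sigma$ this reads $(I+\K_{x,t})(g_1\xi\mu)=g_1\xi$.

The operator $\partial_x\K_{x,t}$ has rank one, with kernel $-\frac1{2\pi}(g_1\xi)(\lambda)(g_2\xi)(\zeta)$. By Lemma \ref{invert},
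\[
\partial_x\log\tau=\operatorname{tr}\big((I+\K_{x,t})^{-1}\partial_x\K_{x,t}\big)=-\frac1{2\pi}\int_\Sigma g\xi^2\mu\,d\zeta .
\]
Hence $\mu=1+i\lambda^{-1}\partial_x\log\tau+O(\lambda^{-2})$ as $\lambda\to i\infty$. By \eqref{outer}, $\mu$ differs there from $\psi_+\xi^{-1}$ by a factor independent of $x$ and $t$. Comparison with \eqref{jost} completes the proof.
\end{proof}

\section{Main results}

\subsection{The determinant solution}

\begin{theorem}\label{main}
Let $V_0=A+B$ satisfy Hypothesis \ref{H}. Then \eqref{kdv} has a unique natural solution $V$, and it has the following properties.
\begin{enumerate}
\item Let $t_0>0$ and $0<s<\min\{\sigma,\delta\sqrt{3t_0}\}$. With $h$ and $Y$ suitably large, the trace class operator of Definition \ref{defK} gives
\begin{equation}\label{det}
V(x,t)=-2\partial_x^2\log\det(I+\K_{x,t}),\qquad t\ge t_0 .
\end{equation}
The determinant $\tau$ is holomorphic in $x\in S_s$, has no real zeros, and satisfies Hirota's equation
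\begin{equation}\label{hir}
\tau\tau_{xt}-\tau_x\tau_t+\tau\tau_{xxxx}-4\tau_x\tau_{xxx}+3\tau_{xx}^2=0 .
\end{equation}
\item For every $t>0$, the function $V(\cdot,t)$ is real analytic and extends meromorphically to the strip $|\Im x|<\min\{\sigma,\delta\sqrt{3t}\}$.
\item If $V_{0,n}\to V_0$ boundedly, then $V_n\to V$ in $C^\infty(\R\times(0,\infty))$.
\item Let $U$ be the natural solution with data $A$. Then $\|U(\cdot,t)-A\|_{L^\infty(\R)}=O(t)$ as $t\to+0$. If $B\in L^2(x_0,\infty)$ for every $x_0$, then for every $x_0$
\[
\lim_{t\to+0}\|V(\cdot,t)-U(\cdot,t)-B\|_{L^2(x_0,\infty)}=0 .
\]
In particular $V(\cdot,t)\to V_0$ in $L^2_{\rm loc}$, and in $L^2(x_0,\infty)$ if $A=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of existence and of (1)--(3)]
Let Schwartz functions $V_{0,n}$ converge boundedly to $V_0$. Choose $t_0$, and then $s,h,Y$, for the common constants of the sequence. By Lemma \ref{schw}, the Schwartz solutions are $V_n=-2\partial_x^2\log\tau_n$ for $t\ge t_0$. Differentiating the same lemma in $t$ and using \eqref{kdv} gives
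\[
(\log\tau_n)_{xt}+(\log\tau_n)_{xxxx}+6(\log\tau_n)_{xx}^2=0,
\]
which is \eqref{hir} for $\tau_n$.

By Lemma \ref{trace}, $\tau_n\to\tau$ with all derivatives. By Lemma \ref{invert}, $\tau$ has no real zeros. So $V_n$ converges with all derivatives, locally uniformly on $\R\times[t_0,\infty)$, to the right side of \eqref{det}. Since $t_0$ is arbitrary, the limit is a real smooth solution for $t>0$. It does not depend on the sequence, because two boundedly convergent sequences can be interlaced. Thus it is the natural solution.

The sequence of Lemma \ref{approx} has the same $\sigma$ and $\delta$ as $V_0$, and using it we obtain (1). Taking $t_0=t$ in (1) gives (2). The parameters $h,Y$ depend only on $t_0,s$ and the constants in Hypothesis \ref{H}. So along any boundedly convergent sequence \eqref{det} holds with common parameters, and (3) follows from Lemmas \ref{trace} and \ref{invert}.
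\end{proof}

The proof of (4) needs two more facts. Let $\mathcal A(\sigma,M_0)$ be the set of holomorphic functions on $S_\sigma$ that are real on $\R$ and bounded by $M_0$.

\begin{lemma}\label{unif}
Given $\sigma,M_0$ and $t_1>0$, there are $\sigma',M_0'>0$ such that the Schwartz solution $U$ with Schwartz data in $\mathcal A(\sigma,M_0)$ satisfies $U(\cdot,t)\in\mathcal A(\sigma',M_0')$ for $0\le t\le t_1$.
\end{lemma}

\begin{proof}
First consider $t_0\le t\le t_1$ with $t_0>0$. If the claim fails on this interval, there are data $A_n$, times $t_n$ and points $z_n$ with $\Im z_n\to0$ and $|U_n(z_n,t_n)|\to\infty$, the value $\infty$ being allowed. By translation we may assume $\Re z_n=0$. By Montel's theorem a subsequence of $A_n$ converges boundedly, and we may assume $t_n\to t'$. Then $\tau_n\to\tau$ near $(0,t')$ with $\tau(0,t')\ne0$. This contradicts \eqref{det}.

In particular $U(\cdot,t_1)$ lies in a fixed class $\mathcal A(\sigma'',M_0'')$. The function $U(-x,t_1-t)$ is again a Schwartz solution, with initial data in that class. Apply the first part to both solutions on $[t_1/2,t_1]$. Together they cover $0\le t\le t_1$.
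\end{proof}

\begin{lemma}\label{miura}
Let $0\le\beta\in C_0^\infty(\R)$. There are $c>0$ and $C$ such that for every real smooth $r$, the function $q=r'+r^2$ satisfies
\[
\int\beta^6(q'^2+2q^3)\ge c\int\beta^6|q|^3-C .
\]
\end{lemma}

\begin{proof}
Put $\mathcal D=\int\beta^6(r''^2+10r^2r'^2+2r^6)$. The identity
\[
q'^2+2q^3=r''^2+10r^2r'^2+2r^6+\big(2rr'^2+\tfrac65r^5\big)'
\]
shows that the left side is at least $\mathcal D-C\mathcal E$, where $\mathcal E=\int\beta^5(|r|r'^2+|r|^5)$. Writing $|r'|^3=r'|r'|\cdot r'$ and integrating by parts gives $\int\beta^6|r'|^3\le\mathcal D+C\mathcal E$.

By Young's inequality, $\mathcal E\le\epsilon\int\beta^6(|r'|^3+r^6)+C_\epsilon$ for any $\epsilon>0$. For small $\epsilon$ these bounds give $C\mathcal E\le\mathcal D/2+C'$ and $\int\beta^6|q|^3\lesssim\mathcal D+1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Take $A_n,B_n$ from Lemma \ref{approx}. Let $V_n$ and $U_n$ be the Schwartz solutions with data $A_n+B_n$ and $A_n$. By Lemma \ref{unif}, $U_n$ and its $x$-derivatives are bounded on $\R\times[0,1]$ uniformly in $n$. By the equation so is $\partial_tU_n$. This proves the assertion about $U$.

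The difference $Z=V_n-U_n$ solves $Z_t=-Z_{xxx}+(3Z^2+6U_nZ)_x$. Let $\nu(x)=\int_{-\infty}^x\beta^6$ with $\beta$ as in Lemma \ref{miura}. Kato's identity reads
\[
\frac d{dt}\int Z^2\nu=-\int(3Z_x^2+4Z^3)\nu'+\int Z^2\big(\nu'''-6U_n\nu'+6\nu\,\partial_xU_n\big).
\]
The spectrum of $-\partial_x^2+V_n$ is conserved and $U_n$ is bounded. So there is $h_1$, independent of $n$ and $t\in[0,1]$, such that $q=Z+h_1^2$ satisfies $-\partial_x^2+q\ge1$. The equation $\psi''=q\psi$ then has a positive solution, and $q=r'+r^2$ with $r=\psi'/\psi$.

We have $3Z_x^2+4Z^3\ge2(q_x^2+2q^3)-C(q^2+1)$ and $|\nu'''|+\nu'\lesssim\beta^4$. Also $\int\beta^4q^2\le\epsilon\int\beta^6|q|^3+C_\epsilon$. Lemma \ref{miura} therefore gives $\frac d{dt}\int Z^2\nu\le C+C\int Z^2\nu$, and so
\begin{equation}\label{gron}
\int Z(x,t)^2\nu\,dx\le e^{Ct}\Big(\int B_n^2\nu\,dx+Ct\Big),\qquad0\le t\le1 .
\end{equation}
By Fatou's lemma, $\limsup_{t\to+0}\int(V-U)^2\nu\le\int B^2\nu$.

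Since $\beta$ is arbitrary, \eqref{gron} bounds $Z$ in $L^2_{\rm loc}$ uniformly in $n$ and $t$. By the equation for $Z$, the derivative $\frac d{dt}\int Z\chi$ is then uniformly bounded for each $\chi\in C_0^\infty$. Letting $n\to\infty$, we see that $V(\cdot,t)-U(\cdot,t)\to B$ in the sense of distributions as $t\to+0$. Together with the bound on the norms, this gives strong convergence in $L^2(\nu\,dx)$. It remains to choose $\beta$ with $\nu=1$ on $(x_0,\infty)$.
\end{proof}

\subsection{Optimality of the strip}

\begin{theorem}\label{sharp}
Let $\sigma,\delta,t_*>0$ and $s>\min\{\sigma,\delta\sqrt{3t_*}\}$. There is a real Schwartz function $V_0$, satisfying Hypothesis \ref{H} with these $\sigma$ and $\delta$, such that $V(\cdot,t_*)$ has no meromorphic continuation across any point of the lines $\Im x=\pm s$. If $s>\delta\sqrt{3t_*}$, one can take $A=0$.
\end{theorem}

\begin{proof}
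Put
\[
V_*(z)=e^{-z^2}\Big(2+\sum_{n\ge1}n^{-2}e^{-2^ns}\cos2^nz\Big).
\]
This is a positive Schwartz function on $\R$. It is holomorphic in $S_s$, with $|V_*(z)|\lesssim e^{-(\Re z)^2}$. By Hadamard's gap theorem, both boundary lines are natural boundaries. Let $V$ be the Schwartz solution with $V(\cdot,t_*)=V_*$, and let $V_0=V(\cdot,0)$. There are no bound states. We must verify Hypothesis \ref{H}(2).

The reflection coefficient of $V_*$ is \cite{DT}
\[
R_*(\lambda)=\frac{T(\lambda)}{2i\lambda}\int e^{-2i\lambda x}V_*(x)\,y_-(x,\lambda)\,dx ,
\]
where
\[
y_-(x,\lambda)=1+\int_0^\infty\frac{e^{2i\lambda v}-1}{2i\lambda}V_*(x-v)\,y_-(x-v,\lambda)\,dv .
\]
It is holomorphic for $\kappa>0$ and continuous for $\kappa\ge0$. By iteration, $y_-$ is holomorphic in $x\in S_s$ and bounded for $\kappa\ge0$, $|\lambda|\ge1$. Shift the line of integration to $\Im x=-s''\operatorname{sgn}k$ with $s''<s$. This gives
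\[
|R_*(\lambda)|\lesssim e^{-2s''|k|},\qquad0\le\kappa\le1 .
\]

The Marchenko kernel of $V_0$ is
\[
M(2z)=\frac1{2\pi}\int R_*(\lambda)e^{2i\lambda z-8i\lambda^3t_*}d\lambda ,
\]
and it is holomorphic in $S_s$. For $0\le\kappa\le1$ and $|\Im z|<s''$, the integrand is at most a constant times
\[
\exp\{-2(s''-|\Im z|)|k|-\kappa(2\Re z-24t_*k^2)\}.
\]
For large $\Re z$, lift the part $|k|\le(1-\epsilon)\sqrt{\Re z/(12t_*)}$ of the contour to $\kappa=1$. The top side contributes $O(e^{-2\epsilon\Re z})$. On the rest of the contour we use the decay in $k$. Taking $s''$ close to $s$ and $\epsilon$ small, we obtain for every $s'<s$
\begin{equation}\label{Mest}
|M(2z)|\lesssim\exp\Big\{-(s'-|\Im z|)\sqrt{\Re z/(3t_*)}\Big\},\qquad|\Im z|\le s',\ \Re z\ge1 .
\end{equation}

Fix $\sigma_1<s'$. For $|\Im z|\le\sigma_1$ and large $\Re z$, equation \eqref{march} is solved by a Neumann series in $L^\infty(\R_+)$. So $K(z,0)$ is holomorphic there and obeys the bound \eqref{Mest}. By Cauchy's estimates, $V_0=-2\partial_zK(z,0)$ obeys it too, with $s'$ slightly decreased.

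If $s>\delta\sqrt{3t_*}$, take $s'$ close to $s$ and $z$ real. Then $e^{\delta\sqrt x}V_0$ is integrable on $\R_+$, and we may take $A=0$. If $s>\sigma$, then $V_0$ is bounded and holomorphic in a right half strip of half-width $\sigma_1>\sigma$, and Remark \ref{half} applies.
\end{proof}

\section{Discussion, corollaries and open problems}

\subsection{Decaying right tails}

The data in the main theorem of \cite{R11} satisfy Hypothesis \ref{H} with $A=0$ and any $\delta<\delta_+/2$. Theorem \ref{main} gives the conclusions of that theorem, with natural solutions understood as in Definition \ref{nat}. It needs neither the absolutely continuous spectrum nor the growth restriction at $-\infty$.

Under the hypotheses of \cite{R13}, Theorem \ref{main} replaces \eqref{old} by $|\Im x|<\delta\sqrt{3t}$, and Theorem \ref{sharp} shows that this is final. Theorem \ref{sharp} also answers the question in \cite{R11}: the solutions constructed there need not be meromorphic in the whole plane.

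\subsection{Non-decaying right tails}

\begin{corollary}\label{c1}
Let $V_0$ be bounded and holomorphic in $S_\sigma$ and real on $\R$. Then \eqref{kdv} has a solution that is bounded on $\R\times[-t_1,t_1]$ for every $t_1$ and is meromorphic in the same strip $S_\sigma$ at every real time.
\end{corollary}

\begin{proof}
Here $B=0$, so $\delta$ is arbitrary. Apply Theorem \ref{main} and Lemma \ref{unif}, and use the symmetry $(x,t)\mapsto(-x,-t)$ for negative times.
\end{proof}

By \cite{CKV} this is the only bounded solution, so it is the one constructed in \cite{Wa}. The new assertion is that the strip of meromorphy does not shrink. It applies, for instance, to analytic quasi-periodic data of any size and with any frequencies. For analytic data with Schwartz decay, meromorphy in a strip goes back to Deift and Trubowitz \cite{DT}. Domrin \cite{Do} proved that local solutions holomorphic in both $x$ and $t$ extend meromorphically to all $x$. The solutions in Theorem \ref{sharp} have no such extension.

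\begin{corollary}\label{c2}
Let $V_0\in L^1_{\rm loc}$ be real with $-\partial_x^2+V_0$ bounded below. Suppose that, for large positive $x$, it is a real trigonometric polynomial with arbitrary frequencies plus $O(e^{-x^\alpha})$, where $\alpha>1/2$. Then $V(\cdot,t)$ is meromorphic in $\C$ for every $t>0$, and has no real poles.
\end{corollary}

\begin{proof}
Hypothesis \ref{H} holds for all $\sigma$ and $\delta$.
\end{proof}

An example is the profile equal to $\cos x+\cos\sqrt2x$ for $x>0$ and to $0$ for $x<0$. Non-decaying data supported on the right half line are the case singled out at the end of \cite{R11}.

\subsection{What is not proved}

The operator $\K_{x,t}$ depends on $t_0$ and $s$. One choice serves for all $t\ge t_0$, but we do not have a single operator for all $t>0$. Uniqueness is proved among natural solutions only. When $B$ is not square integrable, the initial condition is attained only in the sense of Definition \ref{nat}.

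Theorem \ref{sharp} shows that the width is optimal for the class, but it does not compute the width for an individual profile. A necessary and sufficient condition on the right tail for meromorphy in a given strip, as asked for in \cite{R13}, is not obtained here. It would also be interesting to allow $A$ to grow sublinearly. The phase $\omega_0$ would then need further WKB terms.

\end{document}
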